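\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Fam}{\mathcal{F}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
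\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\AH}{AH}

\begin{document}

\title[Fields of Rationality of Frobenius Eigenvalues]{Fields of Rationality of Frobenius Eigenvalues: the Case of Exponential Sums in Several Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the fields generated by the Frobenius eigenvalues of Deligne's exponential sums in $m\geq 2$ variables. For fixed $m$, fixed degree and all large $p$, we show that the $L$-polynomial of such a sum over $\FF_p$ is irreducible over $\QQ(\zeta_p)$ whenever the critical values satisfy an explicit Zariski open condition. The eigenvalues of any number of inequivalent sums of this kind satisfy no multiplicative relations beyond those given by determinants. We prove the corresponding statements over $\FF_{p^a}$ for each fixed $a$, and deduce that almost all Artin--Schreier hypersurfaces over these fields have irreducible zeta polynomial. The proof turns a multiplicative relation into a differential identity, which we exclude using differential Galois theory.
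\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime, let $q=p^a$, let $\zeta$ be a primitive $p$-th root of unity, and let $K=\QQ(\zeta)$. Fix $m\geq2$ and $d\geq3$ with $p\nmid d$, and put $n=(d-1)^m$. We wish to determine the degrees of the Frobenius eigenvalues attached to a polynomial of degree $d$ in $m$ variables over $\FF_q$.

We first recall the objects in question, following \cite[Th\'eor\`eme 8.4]{Del74}.

\begin{defn}
A polynomial $f(x_1,\ldots,x_m)$ of degree $d$ is a \emph{Deligne polynomial} if its leading form $f_d$ defines a smooth hypersurface in $\mathbb{P}^{m-1}$. If $f$ has coefficients in $\FF_q$, there are algebraic integers $\alpha_1(f),\ldots,\alpha_n(f)$, all of whose conjugates have absolute value $q^{m/2}$, such that
$$S_k(f):=\sum_{x\in\FF_{q^k}^m}\zeta^{\Tr f(x)}=(-1)^m\sum_{j=1}^n\alpha_j(f)^k\qquad(k\geq1).$$
Here $\Tr$ is the trace to $\FF_p$. We set $L_f(T)=\prod_j(1-\alpha_j(f)T)\in K[T]$ and $\beta_j(f)=\alpha_j(f)^2/q^m$.
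\end{defn}

The zeta function of the Artin--Schreier hypersurface $z^p-z=f(x)$ is $P_f(T)^{(-1)^{m+1}}/(1-q^mT)$, where
$$P_f=\prod_{c\in\FF_p^\times}L_{cf}=N_{K/\QQ}L_f .$$

One expects a typical Frobenius polynomial in a family with large monodromy to be irreducible. For curves this was conjectured by Katz, proved by Chavdarov \cite{Cha97}, and made uniform by Kowalski \cite{Kow06} using the large sieve:

\begin{thm}
Let $q$ be odd and let $h\in\FF_q[x]$ be squarefree of degree $2g$. There is $\gamma=\gamma(g)>0$ such that, for all but $O_g(q^{1-\gamma})$ values $c\in\FF_q$, the numerator of the zeta function of $y^2=h(x)(x-c)$ is irreducible.
\end{thm}

Kowalski \cite{Kow08} went on to show that the eigenvalues of such curves are typically as independent, multiplicatively, as the functional equation allows. Perret-Gentil \cite{PG19} proved results of this type for Kloosterman sums, Birch sums and certain Dirichlet $L$-functions. The last of these correspond to polynomials in one variable. For them he treats almost all sets of $o(\log q)$ characters, with constants depending on $p$.

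The characteristic matters here. The sieve uses primes of the coefficient field whose norm is at most a small power of $q$, and every prime of $K$ not above $p$ has norm greater than $p$. We treat the case in which $a$ is fixed and $p$ is large, which includes prime fields. We know of no earlier irreducibility theorem for Deligne's sums in several variables in this range.

Write $V(f)$ for the set of critical values of $f$ in an algebraic closure of its field of coefficients.

\begin{defn}\label{admissible}
\begin{enumerate}
\item A Deligne polynomial $f$ is \emph{admissible} if $|V(f)|=n$ and there is $v_0\in V(f)$ such that every solution of $v_0+v_1=v_2+v_3$ in $V(f)$ has $v_0\in\{v_2,v_3\}$.
\item Two polynomials $f,g$ are \emph{equivalent} if $V(g)$ is a translate of $V(f)$ or of $-V(f)$.
\item For $f$ over $\FF_q$, let $f^{(l)}$ be obtained by raising the coefficients of $f$ to the power $p^l$. A set $\Fam$ of admissible polynomials over $\FF_q$ is \emph{separated} if the $a|\Fam|$ polynomials $f^{(l)}$, for $f\in\Fam$ and $0\leq l<a$, are pairwise inequivalent.
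\end{enumerate}
\end{defn}

Condition (1) is a weak form of the Sidon condition used to compute monodromy groups in one variable; see \cite{Kat90,KS21}. When $q=p$, a set consisting of one admissible polynomial is automatically separated.

We prove two theorems, with a constant $p_0=p_0(m,d,a)$.

\begin{thm}\label{Irreducible}
Let $p>p_0$ and let $f$ be an admissible polynomial over $\FF_q$.
\begin{enumerate}
\item If $\{f\}$ is separated, then $L_f$ is irreducible over $K$.
\item If $\{cf:1\leq c\leq(p-1)/2\}$ is separated, then $P_f$ is irreducible over $\QQ$. Moreover $[\QQ(\alpha_j(f)^k):\QQ]=(p-1)(d-1)^m$ for all $j$ and all $k\geq1$.
\end{enumerate}
The hypotheses of both parts hold for a proportion $1-O_{m,d,a}(q^{-1/2})$ of the polynomials of degree at most $d$.
\end{thm}

\begin{thm}\label{Independent}
Let $p>p_0$ and let $\Fam$ be a separated set over $\FF_q$, of any size. For integers $\mu_{f,j}$, the product
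$$\prod_{f\in\Fam}\prod_{j=1}^n\beta_j(f)^{\mu_{f,j}}$$
is a root of unity if and only if $\mu_{f,1}=\cdots=\mu_{f,n}$ for every $f\in\Fam$.
\end{thm}

Thus over a large prime field, irreducibility holds at \emph{every} point of a fixed Zariski open set. For example, if $f\in\ZZ[x_1,\ldots,x_m]$ is admissible over $\CC$, then $L_{f\bmod p}$ is irreducible for all but finitely many $p$. We also obtain a bound of Lang--Trotter type that does not depend on $p$.

\begin{cor}\label{Fields}
In the situation of Theorem \ref{Independent}, let $F\neq K$ be a finite extension of $K$. Then fewer than $[F:K]$ members $f$ of $\Fam$ satisfy $F\subseteq K(\alpha_j(f))$ for some $j$.
\end{cor}

We say a word about the method and its origins. Since $K$ has only one prime above $p$, Kronecker's theorem turns a factor of $L_f$ into a multiplicative relation. Hida \cite{Hid11} uses this scarcity of cyclotomic Weil numbers, together with $p$-adic power series, to bound Hecke fields from below. We expand the relation at the prime above $p$ and take a logarithmic derivative, as Kummer did for cyclotomic units. The expansion rests on Dwork's theory \cite{Dwo62,AS89} and on the horizontality of the Cartier operator, an idea we take from \cite{Kat72}. Leading minors of Dwork's matrix were used by Zhu \cite{Zhu04} to study Newton polygons for large $p$.

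Two difficulties are particular to several variables. First, the Hodge slopes are repeated, so minors do not determine individual eigenvalues by simple quotients. We deal with this by a residue computation along a Schubert divisor. Second, we know nothing about Frobenius on the hypersurface at infinity. It enters only as the initial condition of a differential equation, and our argument applies to every initial condition. In particular, we need no ordinarity hypothesis.

The plan of the paper is as follows. Section 2 collects preliminary material and shows that our hypotheses usually hold. In Section 3 we show that the Frobenius matrix approximately solves a differential equation. Section 4 proves the main theorems assuming a statement in characteristic zero, Proposition \ref{Key}. Its proof occupies Sections 5 and 6. Section 7 lists some questions that we leave open.

\section{Preliminary Material}

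\subsection{Weil numbers}

Let $G_K=\Gal(\overline\QQ/K)$. Let $\WW_0$ be the group of algebraic numbers that are units away from $p$ and have absolute value $1$ in every complex embedding. Put $\WW=\WW_0\otimes\QQ$. Each $\beta_j(f)$ lies in $\WW_0$.

\begin{lem}\label{Weil}
\begin{enumerate}
\item Every element of $\WW_0\cap K$ is a root of unity. In particular $\prod_j\beta_j(f)$ is a root of unity.
\item If $W$ is a finite-dimensional $\QQ[G_K]$-module, then $\dim_\QQ\Hom_{G_K}(W,\WW)\leq\dim_\QQ W$.
\end{enumerate}
\end{lem}

\begin{proof}
An element of $\WW_0\cap K$ is a unit at the unique prime above $p$, by the product formula. Kronecker's theorem gives (1).

For (2), fix a $p$-adic valuation $\ord$ on $\overline\QQ$, and suppose that $\varphi:W\to\WW$ is equivariant with $\ord\circ\varphi=0$. Since $G_K$ permutes the places above $p$ transitively, every $\varphi(w)$ has valuation zero at all of them. So $\varphi=0$, again by Kronecker's theorem. Hence $\varphi\mapsto\ord\circ\varphi$ embeds $\Hom_{G_K}(W,\WW)$ in the dual of $W$.
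\end{proof}

\subsection{The twisted de Rham module}

Let $k$ be a field or a discrete valuation ring in which $d$ is invertible. Let $f\in k[x]$ have degree $d$ and be Deligne over the residue field. The derivatives $\partial_if_d$ form a regular sequence, so
$$R_f=k[y_1,\ldots,y_m]/(\partial_1f_d,\ldots,\partial_mf_d)$$
is free of rank $n$, with Hilbert series $(1+T+\cdots+T^{d-2})^m=\sum_{s=0}^bh_sT^s$. Here $b=m(d-2)$ and every $h_s$ is positive. Choose a basis $\BB$ of $R_f$ consisting of monomials $y^{\bw}$, listed in order of increasing degree $|\bw|$.

Put $f_\eps(y)=\eps^df(y/\eps)\in k[\eps,y]$ and
$$H_f=k[\eps,y]\Big/\sum_i(\partial_i+\partial_if_\eps)\,k[\eps,y].$$
This is the top cohomology of the complex of polynomial forms in $y$ with differential $\mathrm{d}+\mathrm{d}f_\eps\wedge$.

\begin{lem}\label{deRham}
This complex is exact in degrees below $m$, and $H_f$ is free over $k[\eps]$ with basis $\BB$. The class of $y^{\bu}$ involves only those $y^{\bw}$ with $|\bw|\leq|\bu|$. For $|\bw|=|\bu|$, the coefficient of $y^{\bw}$ is the same as in $R_f$. All of this remains true when $\eps$ is specialized to an element of $k$.
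\end{lem}

\begin{proof}
Give $g\,\mathrm{d}y_I$ the weight $\deg_yg+(m-|I|)(d-1)$. The differential does not raise weights, and the associated graded complex is the Koszul complex of the $\partial_if_d$. This proves the first sentence.

Next, write $y^{\bu}=\sum r_{\bw}y^{\bw}+\sum g_i\partial_if_d$, homogeneously. Then $y^{\bu}-\sum r_{\bw}y^{\bw}-\sum(\partial_i+\partial_if_\eps)g_i$ has smaller degree in $y$, and we conclude by induction. The same arguments apply after specialization.
\end{proof}

The operator $\nabla=\partial_\eps+\partial_\eps f_\eps$ commutes with each $\partial_i+\partial_if_\eps$, so it defines a connection on $H_f$. Let $A_f\in M_n(k[\eps])$ be its matrix, so that
\begin{equation}\label{defA}
(\partial_\eps f_\eps)\,y^{\bv}=\sum_{\bw}(A_f)_{\bw\bv}\,y^{\bw}+\sum_i(\partial_i+\partial_if_\eps)g_{i,\bv}\qquad(y^{\bv}\in\BB).
\end{equation}
The reduction in the proof above never raises the total degree in $(\eps,y)$. So all polynomials in \eqref{defA} may be taken of degree bounded in terms of $m$ and $d$.

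A \emph{fundamental matrix} for $f$ is a matrix $Y\in\GL_n(k[[\eps]])$ with $Y'=YA_f$. Here and below, a prime on a function denotes $d/d\eps$.

\subsection{Pivots}

Divide $\{1,\ldots,n\}$ into consecutive blocks of sizes $h_0,\ldots,h_b$. Put $k_s=h_0+\cdots+h_s$ and $k_{-1}=0$. For an $n\times n$ matrix $X$ over a field, let $\Delta_s(X)$ be its upper left minor of size $k_s$, with $\Delta_{-1}=1$.

If all $\Delta_s(X)$ are nonzero, there is a unique factorization
$$X=N^-\diag(B_0(X),\ldots,B_b(X))\,N^+$$
with $N^-$ and $N^+$ block lower and block upper unitriangular. We call the $B_s(X)$ the \emph{pivots} of $X$. The following facts are immediate from the factorization.
\begin{itemize}
\item[(P1)] We have $\det B_s=\Delta_s/\Delta_{s-1}$. If $C=\diag(C_s)$ is invertible and block diagonal, then $B_s(CX)=C_sB_s(X)$.
\item[(P2)] Let $I=\{1,\ldots,k_{s-1}\}$, and let $J_1,J_2$ be subsets of block $s$ of equal size. The minor of $X$ with rows $I\cup J_1$ and columns $I\cup J_2$ is $\Delta_{s-1}$ times the $(J_1,J_2)$ minor of $B_s$.
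\end{itemize}

\begin{defn}
The \emph{pivot eigenvalues} of a tuple $(Y_0,\ldots,Y_{a-1})$ are the eigenvalues of the matrices $B_s(Y_{a-1})\cdots B_s(Y_0)$ for $0\leq s\leq b$. There are $n$ of them, counted with multiplicity.
\end{defn}

\subsection{Most polynomials satisfy the hypotheses}

\begin{lem}\label{Density}
For large $p$, all but a proportion $O_{m,d,a}(q^{-1/2})$ of the polynomials $f$ of degree at most $d$ over $\FF_q$ are admissible and have $\{cf:1\leq c\leq(p-1)/2\}$ separated.
\end{lem}

\begin{proof}
We first work over $\CC$. The Deligne polynomials with $n$ distinct critical points form an open set, which contains $\sum(x_i^d-x_i)$. On this set the critical values $v_j$ are locally analytic functions of $f$, and the differential of $v_j$ is evaluation at the $j$-th critical point. Since $d\geq3$, any four of these differentials are linearly independent. Hence no nontrivial linear relation among at most four of the $v_j$ holds identically.

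A map $v\mapsto cv+c_0$ with $c\neq\pm1$ that preserves $V(f)$ gives such a relation, with $c$ a root of unity of order at most $n$. So there is a nonzero polynomial $\Xi$ over $\ZZ$ such that $\Xi(f)\neq0$ implies that $f$ is admissible and that $V(f)$ has no such symmetry. By the Lefschetz principle, the same implication holds in all large characteristics.

The ratio $(v_1-v_2)/(v_1-v_3)$ is not constant either. So some elementary symmetric function $J$ of all such ratios is a nonconstant rational function of $f$, defined over $\QQ$. We include its denominator in $\Xi$.

Now let $f$ be defined over $\FF_q$ with $\Xi(f)\neq0$, and suppose the given set is not separated. Then $V(f)$ is an affine image of $V(f^{(l)})$ for some $0<l<a$. So $J(f)=J(f)^{p^l}$ lies in a proper subfield of $\FF_q$. This allows $O_a(q^{1/2})$ values. Each fibre of $J$ contains a proportion $O(1/q)$ of all polynomials, and so does the zero set of $\Xi$.
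\end{proof}

\section{A Differential Equation for the Frobenius Matrix}

From now on $p>n$, so that also $p>\max(d,m)$. Fix an embedding $\overline\QQ\subset\overline\QQ_p$. Let $\AH(z)=\exp(\sum_{r\geq0}z^{p^r}/p^r)\in\ZZ_p[[z]]$ be the Artin--Hasse series. Let $\pi$ be the uniformizer of $\QQ_p(\zeta)$ with $\sum_r\pi^{p^r}/p^r=0$ and $\AH(\pi)=\zeta$. The first of these equations gives
\begin{equation}\label{punit}
p/\pi^{p-1}\equiv-1\pmod p.
\end{equation}

Put $e=d\cdot n!$, choose $\eta$ with $\eta^e=\pi$, and set
$$\varpi=\eta^{e/d},\qquad \OO=W(\overline\FF_p)[\zeta,\eta].$$
Then $\varpi^d=\pi$ and $\OO/p=\overline\FF_p[\eta]/(\eta^{e(p-1)})$. Extensions of $\QQ_p(\zeta)$ of degree at most $n$ are tame, so $\OO$ contains every $\alpha_j(f)$.

Let $f=\sum c_{\bu}x^{\bu}$ be a Deligne polynomial over $\FF_q$. The same basis $\BB$ serves for all the $f^{(l)}$. Let $\Lambda$ be the diagonal matrix with entries $\varpi^{(p-1)(|\bw|+m)}$, for $y^{\bw}\in\BB$.

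\begin{prop}\label{Frobenius}
There are matrices $\widetilde Y_l\in M_n(\OO)$ and $Y_l\in\GL_n(\FF_q[[\eps]])$, for $0\leq l<a$, such that
\begin{enumerate}
\item the eigenvalues of $\Phi=(\Lambda\widetilde Y_{a-1})\cdots(\Lambda\widetilde Y_0)$ are the $\alpha_j(f)$;
\item $\widetilde Y_l\equiv Y_l(\varpi)\pmod{\varpi^{p-1}}$;
\item $Y_l'\equiv Y_lA_{f^{(l)}}\pmod{\eps^{p-1}}$.
\end{enumerate}
\end{prop}

\subsection{Dwork's complex}

We recall the construction of \cite{Dwo62,AS89} in the coordinates $y=\varpi x$. Let $\hat f=\sum\hat c_{\bu}x^{\bu}$ be the Teichm\"uller lift of $f$, so that $\pi\hat f(x)=\hat f_\varpi(y)$. Let $\mathcal{A}$ be the ring of series in $\OO[[y]]$ whose coefficients tend to zero. Define
$$E_f=\prod_{\bu}\AH(\hat c_{\bu}\varpi^{d-|\bu|}y^{\bu})\in\OO[[y]].$$
Let $\psi$ be the linear map that sends $x^{p\bu}$ to $x^{\bu}$ and kills all other monomials. Then $\psi(y^{p\bu})=\varpi^{(p-1)|\bu|}y^{\bu}$. Hence $U_f=\psi\circ E_f$ is a completely continuous operator on $\mathcal{A}$, and it preserves each ideal $y_i\mathcal{A}$.

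Let $\theta_i=x_i\,\partial/\partial x_i=y_i\,\partial/\partial y_i$, let $\pi_r=\sum_{s\leq r}\pi^{p^s}/p^s$, and put
$$H_{i,f}=\sum_{r\geq0}p^r\pi_r\,(\theta_i\hat f^{(r)})(x^{p^r}).$$
The $\pi$-adic order of $p^r\pi_r$ is $p^{r+1}-(p-1)$. So the $r$-th term, written in $y$, is divisible by $\pi^{(p-1)(p^r-1)}$. Therefore
\begin{equation}\label{Happrox}
H_{i,f}-\theta_i\hat f_\varpi\in p^{p-1}y_i\mathcal{A}.
\end{equation}
The identity $\theta_iE_f/E_f=H_{i,f}(x)-pH_{i,f^{(1)}}(x^p)$ gives
$$U_f\circ(\theta_i+H_{i,f})=p\,(\theta_i+H_{i,f^{(1)}})\circ U_f.$$

Write $y_I=\prod_{i\in I}y_i$. Let $\Omega_f$ be the complex with terms
$$\Omega_f^j=\bigoplus_{|I|=j}y_I\mathcal{A}\cdot\frac{\mathrm{d}y_I}{y_I}$$
and differential $\sum_i(\theta_i+H_{i,f})\frac{\mathrm{d}y_i}{y_i}\wedge$. Applying $p^{m-j}U_f$ to the coefficients of the $\mathrm{d}y_I/y_I$ defines a map of complexes $\Omega_f\to\Omega_{f^{(1)}}$.

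Modulo $\eta$, the complex $\Omega_f$ is the complex of Lemma \ref{deRham} at $\eps=0$. Its terms are complete and torsion-free. So $\Omega_f$ is exact below degree $m$, and $H^m(\Omega_f)$ is free on the classes $y^{\bw}\,\mathrm{d}y$ with $y^{\bw}\in\BB$. Let $\Phi_l$ be the matrix of the map $H^m(\Omega_{f^{(l)}})\to H^m(\Omega_{f^{(l+1)}})$, and put $\Phi=\Phi_{a-1}\cdots\Phi_0$.

We check that $\Phi$ has the right eigenvalues. Put $Q=q^k$. Let $t_J$ be the trace of $(U_{f^{(a-1)}}\cdots U_f)^k$ on the subquotient of $\mathcal{A}$ spanned by the monomials involving exactly the variables in $J$. By Dwork's trace formula, the points whose nonzero coordinates are exactly those in $I$ contribute $(Q-1)^{|I|}\sum_{J\subseteq I}t_J$ to $S_k(f)$. It follows that $S_k(f)$ and the alternating sum of the traces on $\Omega_f$ both equal
$$\sum_Jt_J(Q-1)^{|J|}Q^{m-|J|}.$$
Hence $S_k(f)=(-1)^m\Tr\Phi^k$ for all $k$, and the eigenvalues of $\Phi$ are the $\alpha_j(f)$.

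\subsection{Proof of Proposition \ref{Frobenius}}

We must show that $\widetilde Y_l=\Lambda^{-1}\Phi_l$ has the stated properties. It suffices to treat $l=0$.

Let $\mathbf 1=(1,\ldots,1)$. Let $\mathcal{C}$ be the linear operator that sends $y^{p\bu+(p-1)\mathbf 1}$ to $y^{\bu}$ and kills all other monomials. The Frobenius map sends $y^{\bv}\,\mathrm{d}y$ to
$$\sum_{\bu}\varpi^{(p-1)(|\bu|+m)}\,\mathcal{C}(E_fy^{\bv})_{\bu}\;y^{\bu}\,\mathrm{d}y,$$
where the subscript $\bu$ denotes the coefficient of $y^{\bu}$. Consider the coordinate of this class along $y^{\bw}\,\mathrm{d}y$.

The terms with $|\bu|>|\bw|$ contribute a multiple of $\varpi^{(p-1)(|\bw|+m+1)}$. So do the terms with $|\bu|<|\bw|$. Indeed, by Lemma \ref{deRham} and \eqref{Happrox}, the relevant coordinate of $y^{\bu}\,\mathrm{d}y$ is then divisible by $p^{p-1}$, and $d(p-1)\geq b+1$. For $|\bu|=|\bw|$, the coordinate of $y^{\bu}\,\mathrm{d}y$ agrees modulo $p$ with its coordinate in $R_{f^{(1)}}$.

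This leads us to define, in characteristic $p$,
$$\bar E=\prod_{\bu}\AH(c_{\bu}\eps^{d-|\bu|}y^{\bu})\in\FF_q[[\eps,y]].$$
For $g\in\FF_q[\eps,y]$, let $\kappa(g)$ be the image of $\mathcal{C}(\bar Eg)$ in $R_{f^{(1)}}[[\eps]]$. The map $\kappa$ is $\FF_q[\eps]$-linear. Let $Y_0$ be the matrix whose columns are the $\kappa(y^{\bv})$, written in the basis $\BB$. We have just shown that $\widetilde Y_0$ is integral and satisfies (2).

To prove (3), we use the identities
$$\frac{\partial_i\bar E}{\bar E}=\frac1{y_i}\sum_{r\geq0}(y_i\partial_if_\eps)^{p^r},\qquad
\frac{\partial_\eps\bar E}{\bar E}=\frac1\eps\sum_{r\geq0}(\eps\partial_\eps f_\eps)^{p^r}.$$
Since $\mathcal{C}\circ\partial_i=0$, the first identity shows that
$$\mathcal{C}\big(\bar E\cdot(\partial_i+\partial_if_\eps)g\big)=\mathcal{C}\big((\partial_if_\eps)^p\,G\big)$$
for some $G\in\FF_q[[\eps,y]]$. Modulo $\eps^p$ we have $(\partial_if_\eps)^p\equiv(\partial_if_d^{(1)})(y^p)$. So the right side is congruent to $\partial_if^{(1)}_d\cdot\mathcal{C}(G)$, which vanishes in $R_{f^{(1)}}[[\eps]]$. Thus
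\begin{equation}\label{kills}
\kappa\big((\partial_i+\partial_if_\eps)g\big)\equiv0\pmod{\eps^p}.
\end{equation}
The second identity gives $\kappa(y^{\bv})'\equiv\kappa((\partial_\eps f_\eps)y^{\bv})\pmod{\eps^{p-1}}$. Together with \eqref{defA} and \eqref{kills}, this proves (3).

Finally, $\kappa$ is surjective modulo $\eps$. This is because $\bar E$ is a unit, $\mathcal{C}$ is surjective, and only finitely many coefficients in $y$ affect the image in $R_{f^{(1)}}$. By \eqref{kills} and Lemma \ref{deRham}, the $\kappa(y^{\bv})$ already span the image modulo $\eps$. So $Y_0(0)$ is invertible. \qed

\section{Conditional Proof of the Main Theorems}

In this section we take the following proposition for granted. We prove it in Sections 5 and 6. Pivot eigenvalues are taken in the field of Puiseux series in $\eps$.

\begin{prop}\label{Key}
Let $f_{il}$, for $1\leq i\leq r$ and $0\leq l<a$, be pairwise inequivalent admissible polynomials over $\CC$. Let $Y_{il}$ be any fundamental matrix for $f_{il}$. Then every $\Delta_s(Y_{il})$ is nonzero.

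Let $\lambda_{i1},\ldots,\lambda_{in}$ be the pivot eigenvalues of $(Y_{i0},\ldots,Y_{i,a-1})$. If $c_{ij}\in\CC$ and $\sum_{i,j}c_{ij}\lambda_{ij}'/\lambda_{ij}$ lies in $\CC(\eps)$, then $c_{i1}=\cdots=c_{in}$ for every $i$.
\end{prop}

\subsection{Families of bounded size}

\begin{prop}\label{Bounded}
For each $r$, Theorem \ref{Independent} holds for separated sets with $r$ elements once $p$ is large in terms of $m,d,a,r$.
\end{prop}

\begin{proof}
Let $\Fam=\{f_1,\ldots,f_r\}$. Let $\mathcal{R}\subseteq\ZZ^{rn}$ be the group of vectors $\mu$ for which $\prod\beta_j(f_i)^{\mu_{ij}}$ is a root of unity. By Lemma \ref{Weil}, it contains the group $\mathcal{R}_0$ of vectors that are constant in $j$. Both subgroups are saturated. So if $\mathcal{R}\neq\mathcal{R}_0$, there is $\mu\in\mathcal{R}$ whose reduction modulo $p$ is not constant in $j$.

Suppose that this happens for infinitely many $p$, and choose $\Fam$ and $\mu$ for each such $p$. We may assume that the monomial bases do not depend on $p$.

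\smallskip
\emph{Step 1: passage to characteristic zero.} Fix a nonprincipal ultrafilter on this set of primes. The ultraproduct of the fields $\overline\FF_p$ is algebraically closed, of characteristic zero, and has the cardinality of the continuum. We identify it with $\CC$.

Given an element $z\in\OO$ for each $p$, reduce it modulo $p$ and take the class of each coefficient. This defines an element $\lim z\in\CC[[\eta]]$. The map $\lim$ is a ring homomorphism. We have $\lim z\neq0$ if and only if the $\eta$-adic order of $z$ is bounded along the ultrafilter. Put $\eps=\eta^{e/d}$.

By \L o\'s's theorem, the $f_i^{(l)}$ define pairwise inequivalent admissible polynomials $f_{il}$ over $\CC$. The identity \eqref{defA} has bounded degree, so it passes to the ultraproduct. By Proposition \ref{Frobenius}, the limit $Y_{il}$ of the matrix $\widetilde Y_l$ attached to $f_i$ is therefore a fundamental matrix for $f_{il}$.

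\smallskip
\emph{Step 2: the limits of the eigenvalues.} Write $\alpha_j(f_i)$ as a power of $\eta$ times a unit $z_{ij}\in\OO^\times$. We claim that the pivot eigenvalues can be numbered so that
\begin{equation}\label{limits}
\lim z_{ij}\in\eta^{\ZZ}\lambda_{ij}.
\end{equation}
Fix $i$ and drop it from the notation. Put $B_s=B_s(Y_{a-1})\cdots B_s(Y_0)$. Let $w(k)$ be the sum of the $k$ smallest of the numbers $|\bw|+m$.

Suppose that $k_{s-1}\leq k\leq k_s$. Then $\varpi^{-(p-1)w(k)}\bigwedge^k\Lambda$ is integral. Its limit is the coordinate projection onto those $k$-element subsets that contain $\{1,\ldots,k_{s-1}\}$ and lie in $\{1,\ldots,k_s\}$. By (P2), we have $\Tr\bigwedge^k\Phi=\varpi^{a(p-1)w(k)}\tau_k$ with $\tau_k\in\OO$ and
$$\lim\tau_k=\prod_l\Delta_{s-1}(Y_l)\cdot\Tr{\textstyle\bigwedge^{k-k_{s-1}}}B_s.$$

The integer $w(k)+(n-k)(s+m)$ attains its minimum exactly for $k_{s-1}\leq k\leq k_s$. So, after dividing $\det(\varpi^{a(p-1)(s+m)}Z-\Phi)$ by a suitable power of $\varpi$, we obtain a polynomial $Q_s\in\OO[Z]$ with
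$$\lim Q_s=\pm\prod_l\Delta_{s-1}(Y_l)\cdot Z^{n-k_s}\det(Z-B_s)\neq0.$$

By Gauss's lemma we may write $Q_s=\gamma\prod_j(\gamma_jZ-\delta_j)$ over $\OO$, where one of $\gamma_j,\delta_j$ is a unit and $\delta_j/\gamma_j=\alpha_j\varpi^{-a(p-1)(s+m)}$. Take limits and compare factorizations. Exactly $h_s$ indices $j$ have both $\lim\gamma_j$ and $\lim\delta_j$ nonzero. For these, the quotients $\lim\delta_j/\lim\gamma_j$ are the eigenvalues of $B_s$.

For these $j$, the order of $\alpha_j\varpi^{-a(p-1)(s+m)}$ is bounded along the ultrafilter. Since $p\to\infty$, the sets of indices belonging to different $s$ are disjoint. Their sizes add up to $n$, which proves \eqref{limits}.

\smallskip
\emph{Step 3: the logarithmic derivative.} The number $\prod\alpha_j(f_i)^{2\mu_{ij}}$ is a power of $p$ times a root of unity in $\OO$. As $\OO$ is tamely ramified, this root of unity is a Teichm\"uller element times $\zeta^N$ for some integer $N$. Taking unit parts and using \eqref{punit}, we obtain
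$$\prod_{i,j}z_{ij}^{2\mu_{ij}}\in\overline\FF_p^{\,\times}\cdot\AH(\eta^e)^N\qquad\text{in }\overline\FF_p[\eta]/(\eta^{e(p-1)}).$$
The derivation $\theta=\eta\,d/d\eta$ acts on this ring, and we get
$$2\sum_{i,j}\mu_{ij}\,\theta z_{ij}/z_{ij}=Ne\,\eta^e.$$

Let $c_{ij}\in\CC$ be the class of $\mu_{ij}\bmod p$. By \eqref{limits}, the limit of this equation shows that $\sum c_{ij}\,\eps\lambda_{ij}'/\lambda_{ij}$ lies in $\CC+\CC\eps^d$. Proposition \ref{Key} now says that $c_{ij}$ is constant in $j$. This contradicts the choice of $\mu$.
\end{proof}

\subsection{Families of arbitrary size}

Choose $p_0\geq n$ so that Lemma \ref{Density} holds for $p>p_0$, and so does Proposition \ref{Bounded} for every $r\leq n$. As in \cite{Gir99,Kow08}, we regard the relations as a Galois module.

\begin{proof}[Proof of Theorem \ref{Independent}]
For $f\in\Fam$, the $\alpha_j(f)$ are distinct by the case $r=1$, and $G_K$ permutes them. Let $W_f$ be the resulting permutation module $\QQ^n$ modulo the constant vectors. The $\beta_j(f)$ define an equivariant map $\varphi_f:W_f\to\WW$. We must show that the map
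$$\sum_f\varphi_f:\bigoplus_fW_f\to\WW$$
is injective.

If it is not, choose an irreducible submodule $W$ of the kernel, with projections $\iota_f:W\to W_f$. Then $\dim W\leq n-1$ and $\sum_f\varphi_f\iota_f=0$. So the maps $\varphi_f\iota_f$ with $\iota_f\neq0$ are linearly dependent. By Lemma \ref{Weil}(2), they lie in a space of dimension at most $n-1$.

Hence at most $n$ of them already satisfy a nontrivial relation $\sum c_f\varphi_f\iota_f=0$ with $c_f\in\QQ$. For nonzero $w\in W$, the vector $(c_f\iota_f(w))_f$ is then a nonzero element of the kernel involving at most $n$ members of $\Fam$. This contradicts Proposition \ref{Bounded}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Irreducible}]
A factor of $L_f$ over $K$ corresponds to a set $S$ of indices with $\prod_{j\in S}\beta_j(f)\in K$. This product is a root of unity by Lemma \ref{Weil}(1). By Theorem \ref{Independent}, the set $S$ is either empty or all of $\{1,\ldots,n\}$. This proves (1).

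For (2), the polynomials $L_{cf}$ are the conjugates of $L_f$. So by (1), the group $\Gal(\overline\QQ/\QQ)$ acts transitively on the set of all $\alpha_j(cf)$. The normalized eigenvalues of $-cf$ are the $\beta_j(cf)^{-1}$. Thus an equality between the $k$-th powers of two of the $(p-1)n$ eigenvalues would give a nontrivial relation for the given separated set with at most two nonzero exponents. Since $n\geq4$, Theorem \ref{Independent} excludes this.

The final assertion is Lemma \ref{Density}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Fields}]
Let $W$ be a nontrivial irreducible constituent of the permutation module on $\Hom_K(F,\overline\QQ)$. Then $\dim W<[F:K]$. If $F\subseteq K(\alpha_j(f))$, then $W$ embeds in $W_f$. By Theorem \ref{Independent}, the resulting maps $W\to\WW$ for different $f$ are linearly independent. Now apply Lemma \ref{Weil}(2).
\end{proof}

It remains to prove Proposition \ref{Key}. We first show that the fundamental matrices are as independent as possible.

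\section{Differential Galois Groups in the Admissible Case}

\subsection{Irreducibility}

Let $f$ be an admissible polynomial over $\CC$, and put
$$M_f=\CC(t)[x]\Big/\sum_i(\partial_i+t\,\partial_if)\,\CC(t)[x],$$
with connection $\partial_t+f$. Regard its elements as classes of $m$-forms. The substitution $t=\eps^d$, $y=\eps x$ identifies $M_f\otimes\CC(\eps)$ with $H_f\otimes\CC(\eps)$. The two connections agree, because they differ by a twisted Lie derivative, which is zero on cohomology. In particular, $M_f$ has rank $n$ and is singular only at $0$ and $\infty$.

We use the following standard facts; see \cite{Mal91,Sab06}, noting that Deligne polynomials are tame.
\begin{itemize}
\item[(F1)] $M_f$ is the generic fibre of the Fourier transform of a regular holonomic module $\mathcal{G}$ over the Weyl algebra. Over $\CC\setminus V(f)$, the module $\mathcal{G}$ is the flat bundle with fibres $H^{m-1}(f^{-1}(c),\CC)$.
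\item[(F2)] The Fourier transform is an exact equivalence of categories. The generic rank of the transform of a regular holonomic module is the total dimension of its vanishing cycles. This is at least the number of points of $\CC$ with nontrivial local monodromy.
\item[(F3)] By stationary phase, $M_f\otimes\CC((1/t))$ is the direct sum of the rank one modules with solutions $t^{-m/2}e^{vt}$, for $v\in V(f)$.
\end{itemize}

\begin{lem}\label{Simple}
The module $M_f$ is irreducible.
\end{lem}

\begin{proof}
For small $\eps\neq0$, the polynomial $f_\eps$ is a morsification of the isolated singularity $f_d$. Its fibres over small values are transverse to all spheres of radius at least $1$, by homogeneity. So a smooth fibre of $f$ retracts onto the Milnor fibre of $f_d$.

By \cite[\S\S1--3]{AGV88}, its middle homology has a basis of vanishing cycles $\delta_1,\ldots,\delta_n$, one for each critical value. The local monodromies are $T_j(x)=x\pm\langle x,\delta_j\rangle\delta_j$. The graph that joins $i$ and $j$ when $\langle\delta_i,\delta_j\rangle\neq0$ is connected.

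An invariant subspace not contained in the radical of the intersection form contains some $\delta_j$, and therefore contains all of them. So the quotient by the radical is irreducible. No $\delta_j$ lies in the radical, so every $T_j$ acts nontrivially on this quotient.

Thus $\mathcal{G}$ has a simple subquotient with nontrivial monodromy at $n$ points. By (F2), its Fourier transform is simple and has generic rank at least $n$. Its generic fibre is therefore all of $M_f$.
\end{proof}

\subsection{The Galois group}

The next argument is a version of Gabber's torus trick and of the Goursat--Kolchin--Ribet criterion \cite[Chapter 1]{Kat90}. For differential Galois theory we refer to \cite{vdPS03}.

\begin{prop}\label{Galois}
Let $f_1,\ldots,f_r$ be pairwise inequivalent admissible polynomials over $\CC$. Then the differential Galois group $G$ of $\bigoplus M_{f_i}$ over $\CC(t)$ contains $\SL_n^r$.
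\end{prop}

\begin{proof}
Let $\fg$ be the Lie algebra of $G$, and let $V_i$ be the solution space of $M_{f_i}$. By (F3), the formal Galois group $G_\infty\subseteq G$ at infinity is diagonal. Its identity component is the torus whose character group is the subgroup of $\CC$ generated by all the critical values. So $\fg$ contains a diagonal element $\Theta$ whose eigenvalues on $V_i$ are the $n$ distinct elements of $V(f_i)$.

The group $G/G^\circ$ is the Galois group of a finite extension of $\CC(t)$ unramified outside $0$ and $\infty$. Such an extension is totally ramified at $\infty$, so $G=G^\circ G_\infty$. A $\fg$-stable subspace of $V_i$ is stable under $\Theta$, so it is a sum of coordinate lines. It is then stable under $G_\infty$, and hence under $G$. By Lemma \ref{Simple}, the image $\fg_i$ of $\fg$ in $\End(V_i)$ acts irreducibly.

Write $V_i=L\oplus N$, where $L$ is the eigenline of the value $v_0$ in Definition \ref{admissible} and $N$ is the sum of the other eigenlines. By admissibility, the eigenvalues of $\operatorname{ad}\Theta$ on the three spaces
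$$\Hom(L,N),\qquad\End(L)\oplus\End(N),\qquad\Hom(N,L)$$
form disjoint sets. So $\fg_i=\fg^-\oplus\fg^0\oplus\fg^+$ splits accordingly. The subspace $L+\fg^-L$ is $\fg_i$-stable, whence $\fg^-=\Hom(L,N)$. Dually, $\fg^+=\Hom(N,L)$. These two spaces generate $\mathfrak{sl}(V_i)$.

So $[\fg,\fg]$ surjects onto each $\mathfrak{sl}(V_i)$. If it is not their direct sum, then its image in some $\mathfrak{sl}(V_i)\oplus\mathfrak{sl}(V_j)$ with $i\neq j$ is the graph of an isomorphism. The pair formed by the traceless parts of $\Theta$ on $V_i$ and $V_j$ normalizes this graph, and so lies in it. Every automorphism of $\mathfrak{sl}_n$ is a conjugation, possibly composed with $X\mapsto-X^{\mathrm t}$. Hence $V(f_j)$ is a translate of $\pm V(f_i)$, contrary to our assumption.
\end{proof}

Passing from $\CC(t)$ to $\CC(\eps)$ does not change $G^\circ$. The Galois correspondence therefore gives the following.

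\begin{cor}\label{Generic}
Each $H_{f_i}\otimes\CC(\eps)$ is irreducible. If $Y_i$ is a fundamental matrix for $f_i$, then the entries of $Y_1$ generate an extension of transcendence degree $n^2-1$ of the field $\CC(\eps,\det Y_1,Y_2,\ldots,Y_r)$.
\end{cor}

\section{Logarithmic Derivatives of Pivot Eigenvalues}

We now prove Proposition \ref{Key}. By Corollary \ref{Generic}, each $Y_{il}$ is a generic matrix of its determinant. So every $\Delta_s(Y_{il})$ is nonzero.

\subsection{Reduction to one generic matrix}

Fix $i$. Let $\KK$ be the algebraic closure, inside the Puiseux field, of the field generated over $\CC$ by $\eps$, by $\det Y_{i0}$, and by the entries of all the other fundamental matrices. It is a differential field. Put
$$C=\diag\big(B_s(Y_{i,a-1})\cdots B_s(Y_{i1})\big)_{0\leq s\leq b}\in\GL_n(\KK),\qquad X=CY_{i0},$$
with $C=1$ if $a=1$.

By (P1), the numbers $\lambda_j=\lambda_{ij}$ are the eigenvalues of the pivots of $X$. We number them so that the indices in block $s$ belong to $B_s(X)$. The pivot eigenvalues of the other tuples lie in $\KK$. Writing $c_j=c_{ij}$, the hypothesis of Proposition \ref{Key} therefore gives
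\begin{equation}\label{relation}
\sum_jc_j\lambda_j'/\lambda_j\in\KK.
\end{equation}
We must show that all the $c_j$ are equal.

Let $\delta=\det X\in\KK^\times$, and let $\XX\cong\SL_n$ be the variety of matrices of determinant $\delta$ over $\KK$. By Corollary \ref{Generic}, the ring $\KK[X]$ is the coordinate ring of $\XX$. It is stable under differentiation, since
\begin{equation}\label{Xprime}
X'=C'C^{-1}X+XA,\qquad A=A_{f_{i0}}.
\end{equation}

\begin{lem}\label{Permute}
The relation \eqref{relation} remains true when the $c_j$ are permuted arbitrarily within each block.
\end{lem}

\begin{proof}
Let $\XX^\circ\subset\XX$ be the open set on which the pivots exist and each has distinct eigenvalues. The orderings of these eigenvalues form a torsor over $\XX^\circ$ under $\prod_sS_{h_s}$.

Consider the tuples consisting of block unitriangular matrices $N^\pm$, an invertible block diagonal matrix $g$, and a diagonal matrix $T$ of determinant $\delta$ with distinct entries in each block. They form an irreducible variety. It maps onto the torsor by
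$$(N^-,N^+,g,T)\mapsto(N^-gTg^{-1}N^+,\,T).$$
So the torsor is irreducible, and the Galois group of $\KK(X,\lambda_1,\ldots,\lambda_n)$ over $\KK(X)$ is $\prod_sS_{h_s}$. A derivation extends uniquely to an algebraic extension, so this group commutes with differentiation.
\end{proof}

\subsection{The residue along a Schubert divisor}

Fix $0\leq s<b$, and let $\DD\subset\XX$ be the zero set of $\Delta_s$. Taking the span of the first $k_s$ rows defines a fibration of $\XX$ over a Grassmannian, with irreducible fibres. The set $\DD$ is the preimage of a Schubert divisor, so it is irreducible.

\begin{lem}\label{Transverse}
The function $\Delta_s(X)'\in\KK[X]$ does not vanish identically on $\DD$.
\end{lem}

\begin{proof}
Let $I=\{1,\ldots,k_s\}$, and write $X_J$ for the minor of $X$ with rows $I$ and columns $J$. The matrix $C'C^{-1}$ is block diagonal, so \eqref{Xprime} gives
$$\Delta_s(X)'=\tau\Delta_s(X)+\sum_{v\in I,\ w\notin I}\pm A_{wv}\,X_{(I\setminus\{v\})\cup\{w\}}$$
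for some $\tau\in\KK$.

For each $J\neq I$ of size $k_s$, there is a monomial matrix in $\DD$ at which $X_J$ is the only nonzero minor with rows $I$. So if the lemma fails, then $A_{wv}=0$ for all $v\in I$ and $w\notin I$. The first $k_s$ basis vectors then span a proper nonzero submodule of $H_{f_{i0}}$ stable under $\nabla$. This contradicts Corollary \ref{Generic}.
\end{proof}

\begin{lem}\label{Unramified}
The field $\KK(X,\lambda_1,\ldots,\lambda_n)$ is unramified over the generic point of $\DD$. Let $\mathcal{V}$ be one of its valuation rings above this point. There are indices $j_1$ in block $s$ and $j_2$ in block $s+1$ such that $\lambda_{j_1}/\Delta_s$, $\lambda_{j_2}\Delta_s$ and all the other $\lambda_j$ are units of $\mathcal{V}$.
\end{lem}

\begin{proof}
For $0\leq u\leq b$, put $F_u(Z)=\Delta_{u-1}\det(B_u(X)-Z)$. By (P2), its coefficients lie in $\KK[X]$. It is the determinant of the upper left $k_u\times k_u$ corner of $X$ after subtracting $Z$ from the diagonal entries of block $u$. Its constant term is $\Delta_u$ and its leading coefficient is $\pm\Delta_{u-1}$. We regard it as a binary form of degree $h_u$.

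Consider a point of $\XX$ that is diagonal with distinct entries, except for an antidiagonal $2\times2$ block in rows and columns $k_s,k_s+1$. This point lies on $\DD$. At this point $\Delta_u\neq0$ for all $u\neq s$, and each $F_u$ has $h_u$ distinct roots in $\mathbb{P}^1$. These roots are the nonzero diagonal entries of block $u$, together with $0$ if $u=s$ and with $\infty$ if $u=s+1$.

Both conditions are open, so they hold at the generic point of $\DD$. Hence the extension is unramified there. Moreover, exactly one root $\lambda_{j_1}$ of $F_s$ reduces to $0$, exactly one root $\lambda_{j_2}$ of $F_{s+1}$ reduces to $\infty$, and all other roots are units. The formula $\det B_u=\Delta_u/\Delta_{u-1}$ gives the remaining assertions.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{Key}]
Differentiation preserves the local ring of $\XX$ along $\DD$. It therefore preserves the unramified extension $\mathcal{V}$. So the logarithmic derivative of a unit of $\mathcal{V}$ lies in $\mathcal{V}$. By \eqref{relation} and Lemma \ref{Unramified},
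$$(c_{j_1}-c_{j_2})\,\Delta_s(X)'/\Delta_s(X)\in\mathcal{V}.$$
Lemma \ref{Transverse} shows that $\Delta_s(X)'$ is a unit of $\mathcal{V}$, while $\Delta_s(X)$ is not. Hence $c_{j_1}=c_{j_2}$.

By Lemma \ref{Permute}, every coefficient in block $s$ equals every coefficient in block $s+1$. This holds for all $0\leq s<b$, so all the $c_j$ are equal.
\end{proof}

This completes the proofs of Theorems \ref{Irreducible} and \ref{Independent} and of Corollary \ref{Fields}.

\section{Other Cases: Open Questions}

We end with three things that our argument does not give.

First, the constant $p_0$ comes from a compactness argument, and we have no explicit bound for it. In particular, we prove nothing when $d$ or $a$ grows with $p$ at a prescribed rate.

Second, Theorem \ref{Irreducible} says that the Galois group of $L_f$ over $K$ is transitive. We expect it to be the full symmetric group for almost all $f$, but we cannot prove this. Lemma \ref{Weil}(1) applies to products of eigenvalues, and says nothing about other polynomial expressions in them.

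Third, some condition on the critical values is needed in Theorem \ref{Independent}. If $f$ is a sum of two polynomials in disjoint sets of variables, its eigenvalues are the products of theirs. If $f$ is odd, its eigenvalues are stable under $\alpha\mapsto q^m/\alpha$. In the odd case, a factor of $L_f$ that is stable under this involution gives no new multiplicative relation. Irreducibility for odd polynomials will therefore require a different idea.

\begin{thebibliography}{vdPS03}

\bibitem[AS89]{AS89} A. Adolphson and S. Sperber, \emph{Exponential sums and Newton polyhedra: cohomology and estimates}, Ann. of Math. \textbf{130} (1989).

\bibitem[AGV88]{AGV88} V. I. Arnold, S. M. Gusein-Zade and A. N. Varchenko, \emph{Singularities of Differentiable Maps, Vol. II}, Birkh\"auser, 1988.

\bibitem[Cha97]{Cha97} N. Chavdarov, \emph{The generic irreducibility of the numerator of the zeta function in a family of curves with large monodromy}, Duke Math. J. \textbf{87} (1997).

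\bibitem[Del74]{Del74} P. Deligne, \emph{La conjecture de Weil I}, Publ. Math. IH\'ES \textbf{43} (1974).

\bibitem[Dwo62]{Dwo62} B. Dwork, \emph{On the zeta function of a hypersurface}, Publ. Math. IH\'ES \textbf{12} (1962).

\bibitem[Gir99]{Gir99} K. Girstmair, \emph{Linear relations between roots of polynomials}, Acta Arith. \textbf{89} (1999).

\bibitem[Hid11]{Hid11} H. Hida, \emph{Hecke fields of analytic families of modular forms}, J. Amer. Math. Soc. \textbf{24} (2011).

\bibitem[Kat72]{Kat72} N. M. Katz, \emph{Algebraic solutions of differential equations ($p$-curvature and the Hodge filtration)}, Invent. Math. \textbf{18} (1972).

\bibitem[Kat90]{Kat90} N. M. Katz, \emph{Exponential Sums and Differential Equations}, Ann. of Math. Studies 124, Princeton, 1990.

\bibitem[Kow06]{Kow06} E. Kowalski, \emph{The large sieve, monodromy and zeta functions of curves}, J. reine angew. Math. \textbf{601} (2006).

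\bibitem[Kow08]{Kow08} E. Kowalski, \emph{The large sieve, monodromy, and zeta functions of algebraic curves, 2: independence of the zeros}, Int. Math. Res. Not. (2008).

\bibitem[KS21]{KS21} E. Kowalski and K. Soundararajan, \emph{Exponential sums, twisted multiplicativity and moments}, arXiv:2107.06527.

\bibitem[Mal91]{Mal91} B. Malgrange, \emph{\'Equations diff\'erentielles \`a coefficients polynomiaux}, Birkh\"auser, 1991.

\bibitem[PG19]{PG19} C. Perret-Gentil, \emph{Roots of $L$-functions of characters over function fields, generic linear independence and biases}, arXiv:1903.05491.

\bibitem[vdPS03]{vdPS03} M. van der Put and M. F. Singer, \emph{Galois Theory of Linear Differential Equations}, Springer, 2003.

\bibitem[Sab06]{Sab06} C. Sabbah, \emph{Hypergeometric periods for a tame polynomial}, Port. Math. \textbf{63} (2006).

\bibitem[Zhu04]{Zhu04} H. J. Zhu, \emph{Asymptotic variation of $L$ functions of one-variable exponential sums}, J. reine angew. Math. \textbf{572} (2004).

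\end{thebibliography}

\end{document}
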